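# Prawitz's completeness conjecture and schematic justifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prawitz calls an argument valid when a set of reductions, its justification, turns its closed instances into canonical proofs. In 1973 he conjectured that natural deduction derives everything that is logically valid in this sense. We prove the conjecture for first-order minimal logic, provided that the justification of a logical argument is *schematic*: it assembles its outputs from parts of its inputs, as every finite set of rewriting schemes does. The same proof gives completeness for intuitionistic logic over bases with atomic explosion. It turns a Kripke countermodel into an atomic base, and uses a decidable set of further reductions that test arguments inside inferences which a schematic justification cannot open. We also determine what happens when justifications are unrestricted and bases may be extended: the negation-free, substitution-closed part of that semantics is exactly the negation-free logic of constant domains.

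## 1 Introduction

*Which inferences do the introduction rules justify?* Prawitz [1, 2] gave this question a precise form. An argument is a tree of arbitrary inferences, together with a set of reductions called its *justification*. It is valid over a *base* of atomic rules when, roughly, its closed instances reduce to arguments that end with an introduction and have valid parts. It is logically valid when one justification does this over all bases. In [2] Prawitz conjectured that whatever is logically valid is derivable in natural deduction.

Most work on the conjecture replaces arguments by a relation of support between bases and sentences. Intuitionistic logic is incomplete for that relation [3, 4], and its propositional logics are studied in [5]. Completeness has been recovered by changing the clause for disjunction [6] or by restricting the available extensions of a base [7, 8].

Support, however, corresponds to validity only when the reductions are essentially arbitrary. Piccolomini d'Aragona [9, 10] stresses that Prawitz intended them to be uniform and constructive, and that incompleteness then does not transfer automatically. He shows that the atomic Split rule has such a justification when validity quantifies over extensions of the base [10]. Incompleteness results for intuitionistic logic are also reported for the 1973 version, where the base is fixed and consistent (see [11] and the introduction of [10]). We know of no completeness theorem for the 1973 version that covers disjunction or the existential quantifier.

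In this paper we prove one. We call a justification *schematic* if it has a finite vocabulary, does not take apart inferences outside that vocabulary, and does not invent individual constants. It may be nondeterministic, and its choices may depend on its input in any way. Our main result is the following.

> *A first-order sentence follows from $\Gamma$ by an argument with a schematic justification, valid over every base, if and only if it is derivable from $\Gamma$ in minimal logic.*

The definition of "schematic" is ours, and some such restriction is unavoidable, since otherwise every classical tautology is valid. We impose it on the justification that claims logical status. The definition of validity also quantifies over extensions of that justification, and these need not be schematic. They may be required to be decidable. Our metatheory is classical.

The difficulty comes from these extensions. To refute a justification $J$ we must supply valid arguments for the premises. These have to work on inputs that are valid under *any* further reductions, and yet must not give $J$ enough information to reach the conclusion. Our arguments therefore test their inputs inside an inference that $J$ cannot open. A valid input always passes the test, whereas an input manufactured by $J$ never does.

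The thought that uniform evidence forces derivability goes back to Läuchli [12]. It is also behind the completeness theorem of Constable and Bickford [13] for uniform evidence terms. Our generators and tests resemble the generators and verifiers of Barenbaum [14]. Those results concern other semantics, which do not quantify over extensions of the justification.

Section 2 fixes the definitions. In Section 3 we identify the negation-free logic of unrestricted justifications with base extensions. Schematic justifications are introduced in Section 4, and Section 5 proves soundness and completeness.

## 2 Validity of arguments

### 2.1 Basic definitions

We follow the presentations of [2] found in [10, 15], except that we label inferences with rule symbols.

The language is a countable first-order language without equality. It has infinitely many constants and infinitely many predicate symbols of each arity, and it may have function symbols. The logical constants are $\wedge,\vee,\to,\forall,\exists$. We treat $\bot$ as a predicate symbol of arity $0$ and write $\neg A$ for $A\to\bot$.

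The letters $p,q$ stand for closed atoms, $\Gamma$ for a finite set of sentences, and $T$ for the set of closed terms. Derivability in minimal and in intuitionistic logic is written $\vdash_M$ and $\vdash_I$.

**Definition 1 (Argument structures).** An *argument structure* is a finite tree of formulas. Each node is an assumption or the conclusion of an inference with zero or more premises. Each inference carries a *rule symbol* from a countably infinite stock. It may discharge assumptions and bind variables in its premises, provided that a bound variable is not free in an assumption left open.

The introduction symbols label only instances of the introduction rules. The symbol $\mathsf{at}$ labels only inferences between atoms that bind nothing. Other symbols are unconstrained.

A structure is *canonical* if it ends with an introduction. It is *closed* if it has no open assumptions and no free variables.

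We write $r(\Pi_1,\dots,\Pi_n;A)$ for the structure ending with an $r$-inference of $A$, and $r(A)$ when there are no premises. Canonical structures for $\wedge,\vee,\to,\forall,\exists$ are written, respectively,
$$\langle\Pi_1,\Pi_2\rangle,\qquad \mathsf{in}_i\,\Pi,\qquad \lambda u.\Pi,\qquad \Lambda x.\Pi,\qquad \mathsf{ex}\,\Pi .$$

**Definition 2 (Bases).** A *base* $S$ is a set of rules $p_1,\dots,p_n/p$ with $n\geq 0$. A *derivation in $S$* is a closed structure consisting of $\mathsf{at}$-inferences that apply rules of $S$. The base is *consistent* if it does not derive $\bot$. It is *explosive* if it contains $\bot/p$ for every $p$.

**Definition 3 (Justifications).** A *reduction* is a pair $\Pi\rhd\Pi'$ of structures with the same conclusion, where every open assumption and free variable of $\Pi'$ is one of $\Pi$. We call $\Pi$ its *redex*. A *justification* $J$ is a set of reductions closed under substitution. A structure *$J$-reduces* to another if the second results from the first by finitely many applications of reductions of $J$ to substructures.

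**Definition 4 (Validity).** A structure $\Pi$ is *$(S,J)$-valid* under the following conditions.

1. If $\Pi$ is closed and has an atomic conclusion, it $J$-reduces to a derivation in $S$.
2. If $\Pi$ is closed and has a compound conclusion, it $J$-reduces to a canonical structure whose immediate substructures are $(S,J)$-valid.
3. If $\Pi$ is open, then for every $J'\supseteq J$ the following holds. Whenever closed terms are substituted for its free variables, and closed $(S,J')$-valid structures for its open assumptions, the result is $(S,J')$-valid.

*Monotonic validity* is defined in the same way, except that Clause 3 also ranges over all $S'\supseteq S$, with $(S',J')$ in place of $(S,J')$.

Two facts follow directly from the definition and will be used without comment. Validity is preserved when $J$ grows, and monotonic validity also when $S$ grows. A closed structure that reduces to a valid one is valid.

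### 2.2 Unrestricted justifications

A sentence is *true in $S$* if it holds in the structure with domain $T$ whose true atoms are those derivable in $S$. Here $\bot$ is read like any other atom. *Support* is defined as follows.

- $\Vdash_S p$ iff $S$ derives $p$.
- $\Vdash_S B\wedge C$ iff $\Vdash_S B$ and $\Vdash_S C$, and likewise for $\vee$ with "or".
- $\Vdash_S B\to C$ iff every $S'\supseteq S$ that supports $B$ supports $C$.
- $\Vdash_S\forall xB$ iff $\Vdash_S B[t/x]$ for all $t\in T$, and likewise for $\exists$ with "some".

Let $J_{\max}$ be the set of all reductions. The next lemma is a first-order form of the known collapse of validity to support (see [9]).

**Lemma 1.** *Let $\Pi$ be closed with conclusion $A$. Then $\Pi$ is $(S,J_{\max})$-valid iff $A$ is true in $S$, and it is monotonically $(S,J_{\max})$-valid iff $\Vdash_S A$.*

*Proof.* We use induction on $A$. The justification $J_{\max}$ has no proper extension. Under it, any two closed structures with the same conclusion reduce to each other. Moreover, every sentence $B$ is the conclusion of a closed structure $r(B)$. This settles atoms, $\wedge$, $\vee$ and $\exists$.

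Let $A=B\to C$. If $\Pi$ reduces to $\lambda u.\Pi'$ with $\Pi'$ valid, substituting $r(B)$ for $u$ and applying the induction hypothesis gives the clause for $\to$. Conversely, if that clause holds, then $\lambda u.r(u;C)$ is valid, and $\Pi$ reduces to it. The case of $\forall$ is the same. ∎

In particular, the conclusion of a closed structure that is valid for *some* justification is true, or supported in the monotonic case.

### 2.3 On the treatment of $\bot$

One may wish to admit only consistent bases, as Prawitz does. In first-order logic this makes completeness fail for a reason that has nothing to do with the choice of reductions.

**Proposition 2.** *Suppose that only consistent bases are admitted, and let $B$ be a classically valid sentence. Then $\neg\neg B$ has an argument with empty justification that is valid, and monotonically valid, over every base.*

*Proof.* The structure $\lambda u.r(u;\bot)$ is vacuously valid provided that no closed structure for $\neg B$ is ever valid. Lemma 1 holds, with the same proof, when only consistent bases are admitted. So it suffices to show that no consistent $S$ makes $\neg B$ true or supports it.

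The claim about truth is clear. For support we use the $\bot$-complete extensions of [16]. Run through the closed atoms, adding each as an axiom when this preserves consistency. All consistent extensions of the resulting base $S^*$ derive the same atoms. Hence support at $S^*$ is truth in $S^*$, so $S^*$ supports $B$, and $S$ does not support $\neg B$. ∎

The sentence $\neg\neg\forall x(P(x)\vee\neg P(x))$ is of this form and is not intuitionistically derivable. From now on all bases are admitted, unless we say otherwise.

### 2.4 Kripke models

Let $W$ be the tree of finite sequences of natural numbers, with root $\varepsilon$. Let $W^\top$ be $W$ with a greatest element $\top$ added. Every finite subset of $W^\top$ has a join: its greatest element if it is a nonempty chain, $\varepsilon$ if it is empty, and $\top$ otherwise.

The logic $\mathsf{CD}$ is intuitionistic logic with the scheme $\forall x(B\vee C)\to B\vee\forall xC$, where $x$ is not free in $B$. It is sound for Kripke models with constant domain.

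We use Kripke completeness in the following form [17, 18]. *If $A$ is not derivable from $\Gamma$ in minimal logic, intuitionistic logic or $\mathsf{CD}$, there is a Kripke model on $W$, with countable domains, whose root forces $\Gamma$ but not $A$.* For minimal logic $\bot$ is an ordinary atom, in the other two cases it is never forced, and for $\mathsf{CD}$ the domain is constant. To obtain the frame $W$, unravel a countable rooted model, letting the children of each node run through all the worlds above it.

We stipulate that $\top$ forces every sentence.

## 3 Unrestricted validity and constant domains

By Lemma 1, unrestricted justifications over a fixed base validate classical logic. In the monotonic version they give support, which is not closed under substitution [3]. We now identify the substitution-closed part of support on sentences without $\bot$. Section 5 does not depend on this.

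The obstacle is that an extension of a base may add any rule, and so corrupt whatever we have encoded in it. We therefore encode information by *excluding alternatives*, an idea familiar from inquisitive logic (compare [19]).

### 3.1 Basic lemmata

Fix finitely many relations $R$ on $T$, one of which is inequality, written $D$. Take fresh predicate symbols $R^+,R^-$ for each $R$, a fresh unary $N$, and a fresh atom $F$. Let $S_0$ have the axioms $R^+(\bar t)$ for $\bar t\in R$ and $R^-(\bar t)$ for $\bar t\notin R$. Put

$$\begin{aligned}
\mathrm{Alt}(x)&:=N(x)\wedge\forall y\,(D^+(x,y)\wedge N(y)\to F)\wedge\textstyle\bigwedge_R\forall\bar z\,(R^+(\bar z)\wedge R^-(\bar z)\to F),\\
\mathrm{Out}(x)&:=\mathrm{Alt}(x)\to F,\\
R^*(\bar z)&:=\forall y\,(\mathrm{Alt}(y)\wedge R^-(\bar z)\to F).
\end{aligned}$$

Let $X(S)=\{t\in T:\ \Vdash_S\mathrm{Out}(t)\}$. This set grows with $S$.

**Lemma 3.** *We have $X(S_0)=\emptyset$. If $S\supseteq S_0$, then $X(S\cup\{N(t)/F\})=X(S)\cup\{t\}$.*

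*Proof.* Let $H_t$ be the set of closed instances of the conjuncts of $\mathrm{Alt}(t)$, read as rules. We claim that $t\in X(S)$ iff $S\cup H_t$ derives $F$. Indeed, $S\cup H_t$ supports $\mathrm{Alt}(t)$, which gives one direction. Conversely, if $S'\supseteq S$ supports $\mathrm{Alt}(t)$, the atoms derivable in $S'$ are closed under the rules of $S\cup H_t$.

The base $S_0\cup H_t$ derives only $N(t)$ and the axioms of $S_0$, so $X(S_0)=\emptyset$.

Adding $N(t)/F$ clearly puts $t$ in $X$. For $s\neq t$ this rule is already derivable in $S\cup H_s$, because $D^+(s,t)$ is an axiom. So the status of $s$ does not change. ∎

**Lemma 4.** *For $S\supseteq S_0$, we have $\Vdash_S R^*(\bar t)$ iff $\bar t\in R$ or $X(S)=T$.*

*Proof.* If $\bar t\in R$, then $R^+(\bar t)$ is an axiom, and $F$ follows from $R^-(\bar t)$ and $\mathrm{Alt}(s)$ for any $s$. If $\bar t\notin R$, then $R^-(\bar t)$ is an axiom, so $R^*(\bar t)$ is supported exactly when $\forall y\,\mathrm{Out}(y)$ is. ∎

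### 3.2 The substitution-closed logic

In the next proof all unwanted states are sent to a top element. This is the usual way to see that the negation-free part of Medvedev's logic [20] is intuitionistic.

**Theorem 5.** *Let $\bot$ not occur in $\Gamma$ or $A$. Then $\Gamma\vdash_{\mathsf{CD}}A$ iff, for every substitution $\sigma$ of formulas for predicate symbols, every base that supports $\sigma\Gamma$ supports $\sigma A$.*

*Proof.* The bases form a Kripke model with constant domain $T$, which gives soundness.

For the converse, take a constant-domain countermodel on $W$. Infinitely many constants do not occur in $\Gamma$ or $A$, so we may assume that every element is named by a closed term. Identify the set $W$ with $T$ by a bijection. Apply Section 3.1 to inequality and the following relations:

- $I$, incomparability in $W$;
- $L$, a strict ordering of $T$ of type $\omega$;
- $V_P=\{(w,\bar t):w\text{ forces }P(\bar t)\}$, for each $P$ occurring in $\Gamma$ or $A$.

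Define

$$\begin{aligned}
\mathrm{Top}&:=\exists x\exists y\,(\mathrm{Out}(x)\wedge\mathrm{Out}(y)\wedge I^*(x,y))\ \vee\ \forall x\exists y\,(L^*(x,y)\wedge\mathrm{Out}(y)),\\
\sigma P(\bar z)&:=\mathrm{Top}\vee\exists x\,(\mathrm{Out}(x)\wedge V_P^*(x,\bar z)).
\end{aligned}$$

Let $S_1=S_0\cup\{N(\varepsilon)/F\}$. For $S\supseteq S_1$, let $\pi(S)$ be the greatest element of $X(S)$ if this set is a finite chain, and $\top$ otherwise. The map $\pi$ is monotone and $\pi(S_1)=\varepsilon$. By Lemma 3, every $v\in W$ with $v\geq\pi(S)$ is the value of $\pi$ at an extension of $S$, namely $S\cup\{N(v)/F\}$.

We claim that $\Vdash_S\mathrm{Top}$ iff $\pi(S)=\top$. If $X(S)=T$, both sides hold. Otherwise, by Lemma 4, the starred formulas define their relations exactly. The two disjuncts of $\mathrm{Top}$ then say that $X(S)$ is not a chain, and that it is infinite.

It follows that, for atomic sentences $B$ over the predicates of $\Gamma$ and $A$,
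$$\Vdash_S\sigma B\quad\text{iff}\quad\pi(S)\text{ forces }B .$$
The equivalence extends to compound $B$ by induction. The clauses for $\wedge,\vee,\forall,\exists$ are local on both sides, and the clause for $\to$ uses the two properties of $\pi$ just noted. Hence $S_1$ supports $\sigma\Gamma$ but not $\sigma A$. ∎

So closure under substitution does not by itself save the first-order conjecture, even without negation. It leaves exactly one extra axiom scheme.

## 4 Schematic validity

A justification that is meant to be purely logical should not know the names used by a particular base. Nor should it know how to take apart the inferences of a particular subject. The following definition says this.

**Definition 5 (Assembly).** A *vocabulary* is a finite set $\Sigma$ of constants and rule symbols that contains the introduction symbols. Let $\Pi$ be a structure.

1. $\Pi$ is a *part* of $\Pi$. If a part ends with an inference whose symbol is in $\Sigma$, its immediate substructures are parts.
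2. A constant is *exposed* if it belongs to $\Sigma$, or occurs in the conclusion or in an open assumption of a part. A term or formula is exposed if all its constants are.
3. The structures *assembled from $\Pi$* form the least class that contains the parts of $\Pi$ and the assumptions of exposed formulas, and is closed under:
   - (a) applying an inference whose symbol is in $\Sigma$ and whose conclusion is exposed;
   - (b) substituting exposed terms for free variables, and members of the class for open assumptions.

**Definition 6 (Schematic consequence).** A justification is *$\Sigma$-schematic* if, for each of its reductions $\Pi\rhd\Pi'$, the last symbol of $\Pi$ is in $\Sigma$ and $\Pi'$ is assembled from $\Pi$.

We write $\Gamma\vDash A$ if there are a vocabulary $\Sigma$, a $\Sigma$-schematic $J$, and a structure $\Pi$ such that:

- $\Pi$ has conclusion $A$ and its open assumptions are in $\Gamma$;
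- all constants and rule symbols of $\Pi$ belong to $\Sigma$;
- $\Pi$ is $(S,J)$-valid for every base $S$.

Consider a finite set of rewriting schemes in the usual style. Each left side is a pattern of specified inferences, with metavariables for terms, formulas and substructures. Each right side is built from the same metavariables by specified inferences and substitution. Let $\Sigma$ collect the symbols mentioned. The substructure metavariables match parts, and the others match exposed terms and formulas, so the instances of the schemes form a $\Sigma$-schematic justification.

The definition allows much more. There may be infinitely many reductions, with overlapping redexes and different results. If $\mathsf{at}\in\Sigma$, atomic derivations may be taken apart and new ones written.

**Remark 1.** The restriction on constants cannot be dropped. Consider these reductions of closed redexes:

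- $r(A)$ reduces to any canonical structure whose immediate substructures have the form $r(B)$ or $r(u;B)$;
- $r(p)$ reduces to any closed structure made of $\mathsf{at}$-inferences;
- $r(\Pi;B)$ reduces to $r(B)$.

They violate only that restriction. By induction and Lemma 1, $r(A)$ is then valid over $S$ whenever $A$ is true in $S$.

## 5 Natural deduction and schematic validity

### 5.1 Soundness

This direction is Prawitz's. We only have to check that his reductions are schematic.

**Theorem 6 (Soundness).** *If $\Gamma\vdash_M A$, then $\Gamma\vDash A$.*

*Proof.* Let $\Pi$ be a natural deduction derivation. Let $\Sigma$ contain the introduction and elimination symbols, the constants of $\Pi$, and at least one constant. Let $J$ consist of the usual reductions of an introduction followed by an elimination, where a constant of $\Sigma$ serves as the term for a vacuous quantifier. These are rewriting schemes, so $J$ is $\Sigma$-schematic.

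By induction on $\Pi$, every closed instance of the kind described in Clause 3 is valid. For an introduction this follows from the induction hypothesis and the definition. For an elimination, the major premise reduces to a canonical structure with valid immediate substructures. One reduction of $J$ then gives a structure that is valid, either by this fact or by the induction hypothesis for a minor premise. ∎

### 5.2 Completeness

Fix a vocabulary $\Sigma$, a $\Sigma$-schematic justification $J$, and $\Gamma,A$ whose constants are in $\Sigma$. Choose a unary predicate symbol $K$ that does not occur in $\Gamma$ or $A$. Choose also the following pairwise distinct symbols, outside $\Sigma$ and different from $\mathsf{at}$:

- constants $c_{w,n}$, for $w\in W^\top$ and $n\in\omega$, where we write $k_w$ for $c_{w,0}$;
- rule symbols $g_w$, for $w\in W^\top$, called *generators*;
- rule symbols $h_w$, for $w\in W$, called *tests*.

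The *home* of $c_{w,n}$ and of $g_w$ is $w$. Every other constant has home $\varepsilon$.

**Definition 7 (Levels and seals).** An occurrence of a symbol in $\Pi$ is *visible* if it does not lie in a premise of a test. The *level* $\ell(\Pi)\in W^\top$ is the join of the homes of the visible constants and generators of $\Pi$.

The structure $\Pi$ is *sealed* if every substructure that ends with a test is closed and has the form $h_w(\Theta;C)$ with $\ell(\Theta)\leq w$.

The level measures what a structure has on show. A test contributes only its conclusion to the level, whatever its premise contains.

**Definition 8 (The justification $J_0$).** All redexes below are closed. In (G1) and (G2), $v$ is the level of the redex.

**(G1)** $g_w(B)$ reduces to

$$\begin{array}{ll}
\mathsf{at}(\mathsf{at}(K(k_v));B)&\text{if }B\text{ is atomic},\\
\langle g_v(B_1),g_v(B_2)\rangle&\text{if }B=B_1\wedge B_2,\\
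\mathsf{in}_i\,g_v(B_i)&\text{if }B=B_1\vee B_2,\text{ for }i=1,2,\\
\lambda u.\,g_v(u;B_2)&\text{if }B=B_1\to B_2,\\
\Lambda x.\,g_v(B_1)&\text{if }B=\forall xB_1,\\
\mathsf{ex}\,g_v(B_1[c_{v,n}/x])&\text{if }B=\exists xB_1,\text{ for }n\in\omega.
\end{array}$$

**(G2)** $g_w(\Theta;C)$ reduces to $g_v(C)$. If $v\neq\top$, it also reduces to $h_v(\Theta;C)$.

**(H0)** $h_w(\Theta;C)\rhd g_\top(C)$, if $\ell(\Theta)\not\leq w$.

**(H1)** $h_w(\langle\Theta_1,\Theta_2\rangle;C)\rhd h_w(\Theta_i;C)$ for $i=1,2$. Both $h_w(\mathsf{in}_i\,\Theta;C)$ and $h_w(\mathsf{ex}\,\Theta;C)$ reduce to $h_w(\Theta;C)$.

**(H2)** $h_w(\lambda u.\Theta;C)\rhd h_z(\Theta[g_z(B)/u];C)$, for $z\in W$ with $z\geq w$. Here $B$ is the antecedent of the implication introduced.

**(H3)** $h_w(\Lambda x.\Theta;C)\rhd h_z(\Theta[c_{z,n}/x];C)$, for $z\in W$ with $z\geq w$ and $n\in\omega$.

A test *succeeds* when (H0) applies. Notice that $J_0$ does not depend on any model, and that it is decidable if the new symbols are allotted computably.

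We first show that $J$ and $J_0$ together never raise the level of a sealed structure.

**Lemma 7.** *If $\Pi$ is sealed and $\Pi'$ is assembled from $\Pi$, then $\Pi'$ is sealed and $\ell(\Pi')\leq\ell(\Pi)$.*

*Proof.* Put $v=\ell(\Pi)$. No test symbol is in $\Sigma$, so no part of $\Pi$ lies in a premise of a test. Hence every part is sealed and has level at most $v$.

The conclusion of a part is visible. So are its open assumptions, because tests are closed. The constants of $\Sigma$ have home $\varepsilon$. Thus every exposed constant has home at most $v$.

Operation (a) of Definition 5 adds neither a generator nor a test, and adds only exposed constants. Operation (b) does not change existing tests, since they are closed. It inserts only exposed terms and members of the class. So both operations preserve the property of being sealed with level at most $v$. ∎

**Lemma 8.** *If $\Pi$ is sealed and $(J\cup J_0)$-reduces to $\Pi'$, then $\Pi'$ is sealed and $\ell(\Pi')\leq\ell(\Pi)$.*

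*Proof.* It suffices to consider one step. Suppose first that $\Pi$ itself is the redex.

- For a reduction of $J$, apply Lemma 7.
- In (G1) and in the first case of (G2), the result contains no test, and all its symbols have home at most $v=\ell(\Pi)$.
- In the second case of (G2) we have $\ell(\Theta)\leq v$, so the new test is sealed. Only $C$ remains visible.
- (H0) does not apply to a sealed structure.
- In (H1), the new premise is a substructure of the old one, so its level is at most $w$.
- In (H2) and (H3), the new premise has level at most $z$. Indeed, the old premise has level at most $w\leq z$, the constants of $B$ are visible in it, and $g_z$ and $c_{z,n}$ have home $z$. The substitution does not affect inner tests, which are closed.

In the last two cases the new test is closed, and the level of the whole structure is unchanged, since it depends only on $C$.

For a redex further up, we use induction on its depth. An immediate substructure is replaced by a sealed one with the same conclusion, no greater level, and no new open assumption or free variable. This cannot raise the level of $\Pi$. If $\Pi$ ends with $h_w$, its premise remains closed and of level at most $w$. ∎

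We now bring in a countermodel. Suppose that $\Gamma\nvdash_M A$, and take a model on $W$ as in Section 2.4. Expand it to the whole language so that:

- $K$ holds of everything at every node;
- for $w\in W$, the constants $c_{w,n}$ enumerate the domain of $w$;
- every constant with home $\varepsilon$ denotes an element of the root domain.

For $w\in W$, write $w\Vdash B$ if all constants of the sentence $B$ have home at most $w$ and $w$ forces $B$. As before, $\top\Vdash B$ for every sentence. This relation is persistent on $W^\top$.

Let $S$ be the base with the rules
$$\frac{}{K(k_w)}\quad\text{for }w\in W^\top,\qquad\qquad\frac{K(k_w)}{p}\quad\text{whenever }w\Vdash p .$$
Every closed atom is derivable in $S$, by way of $k_\top$. What matters is which constants a derivation has to show.

**Lemma 9.** *If $\delta$ is a derivation of $p$ in $S$ and $\ell(\delta)\leq w\in W$, then $w\Vdash p$.*

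*Proof.* All constants of $\delta$ are visible. If $\delta$ is an axiom $K(k_v)$, then $v\leq w$, and $K$ holds of everything. Otherwise $\delta$ ends with $K(k_v)/p$, where $v\Vdash p$. Again $v\leq w$, so $w\Vdash p$. ∎

The next lemma says that generators produce valid arguments for forced sentences, and that valid arguments for unforced sentences pass the tests. It holds for all extensions of $J_0$, including those that invent constants or open tests.

**Lemma 10.** *Let $J'\supseteq J_0$ and let $B$ be a sentence. Validity refers to $(S,J')$.*

1. *If $w\in W^\top$ and $\ell(g_w(B))\Vdash B$, then $g_w(B)$ is valid.*
2. *If $\Theta$ is closed and valid with conclusion $B$, and $w\in W$ is such that $w\nVdash B$, then $h_w(\Theta;C)$ $J'$-reduces to $g_\top(C)$ for every sentence $C$.*

*Proof.* We prove both claims, for all $J'$, by induction on the number of logical constants in $B$.

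*Claim 1.* Let $v=\ell(g_w(B))$ and apply (G1).

- If $B$ is atomic, the result is a derivation in $S$, since $v\Vdash B$.
- If $B$ is a conjunction, both $g_v(B_i)$ are valid by the induction hypothesis.
- If $B$ is a disjunction or an existential sentence, choose a disjunct or a witness $c_{v,n}$ forced at $v$, and apply the induction hypothesis.
- Let $B=\forall xB_1$ and $t\in T$. The level $v'$ of $g_v(B_1[t/x])$ is above $v$ and above the homes of the constants of $B_1[t/x]$. So $v'\Vdash B_1[t/x]$. By the induction hypothesis this instance is valid for every extension of $J'$.
- Let $B=B_1\to B_2$. Take $J''\supseteq J'$ and a closed $(S,J'')$-valid $\Theta$ with conclusion $B_1$. We must show that $g_v(\Theta;B_2)$ is $(S,J'')$-valid. Let $v'\geq v$ be its level.

  If $v'\Vdash B_2$, it reduces by (G2) to $g_{v'}(B_2)$, which is valid by the induction hypothesis.

  Otherwise $v'\in W$, and $v'\nVdash B_1$ because $v'\Vdash B$. The structure reduces by (G2) to $h_{v'}(\Theta;B_2)$. By Claim 2 for $B_1$, this reduces to $g_\top(B_2)$, which is valid by Claim 1 for $B_2$.

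*Claim 2.* The structure $\Theta$ reduces to some $\Theta'$ that is either a derivation in $S$ or canonical with valid immediate substructures. So $h_w(\Theta;C)$ reduces to $h_w(\Theta';C)$. If $\ell(\Theta')\not\leq w$, we finish by (H0).

Assume then that $\ell(\Theta')\leq w$. All constants of $B$ have home at most $w$, so $B$ really fails at $w$ in the model. By Lemma 9, $B$ is not atomic.

- If $B$ is a conjunction, one conjunct is not forced at $w$. Select it by (H1) and apply the induction hypothesis.
- If $B$ is a disjunction or an existential sentence, the conclusion of the immediate substructure of $\Theta'$ is not forced at $w$. Apply (H1) and the induction hypothesis.
- If $B=B_1\to B_2$ and $\Theta'=\lambda u.\Theta_1$, choose $z\geq w$ in $W$ with $z\Vdash B_1$ and $z\nVdash B_2$. By Claim 1 for $B_1$, the structure $g_z(B_1)$ is valid, and hence so is $\Theta_1[g_z(B_1)/u]$. Apply (H2) and Claim 2 for $B_2$.
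- If $B=\forall xB_1$ and $\Theta'=\Lambda x.\Theta_1$, choose $z\geq w$ in $W$ and $n$ with $z\nVdash B_1[c_{z,n}/x]$. The structure $\Theta_1[c_{z,n}/x]$ is valid. Apply (H3) and the induction hypothesis. ∎

**Theorem 11 (Completeness).** *If $\Gamma\vDash A$, then $\Gamma\vdash_M A$.*

*Proof.* Let $\Sigma$, $J$ and $\Pi$ witness $\Gamma\vDash A$. We may assume that $\Gamma$ is the set of open assumptions of $\Pi$, so that its constants are in $\Sigma$. Suppose that $\Gamma\nvdash_M A$, and construct $J_0$ and $S$ as above.

In $\Pi$, substitute $k_\varepsilon$ for any free variables, and $g_\varepsilon(B)$ for each open assumption $B$. Call the result $\Pi_0$. The root forces $\Gamma$, so by Lemma 10(1) each $g_\varepsilon(B)$ is $(S,J\cup J_0)$-valid. Since $\Pi$ is $(S,J)$-valid, $\Pi_0$ is $(S,J\cup J_0)$-valid.

The root does not force $A$. By Lemma 10(2), therefore,
$$h_\varepsilon(\Pi_0;A)\quad\text{reduces under }J\cup J_0\text{ to}\quad g_\top(A).$$

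But $\Pi_0$ contains no test and has level $\varepsilon$. So the structure on the left is sealed and has level $\varepsilon$, while the one on the right has level $\top$. This contradicts Lemma 8. ∎

### 5.3 Other formulations

The proof is stable under several changes found in the literature. Call a justification *unambiguous* if no structure is the redex of two of its reductions.

**Theorem 12.**

1. *If only explosive bases are admitted, then $\Gamma\vDash A$ iff $\Gamma\vdash_I A$.*
2. *If only consistent bases are admitted, and $\bot$ does not occur in $\Gamma$ or $A$, then $\Gamma\vDash A$ iff $\Gamma\vdash_M A$.*
3. *Theorems 6 and 11 remain true if all justifications, including the extensions in Clause 3, are required to be decidable. They also remain true if all are required to be unambiguous.*

*Proof.* (1) For soundness, add the usual schemes that push *ex falso* inside an introduction, using a constant of $\Sigma$ as existential witness. Add also the scheme that turns atomic *ex falso* into an $\mathsf{at}$-inference. By induction on its conclusion, *ex falso* then preserves validity over explosive bases.

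For completeness, use an intuitionistic countermodel and add the rules $\bot/p$ to $S$. Lemma 9 now follows by induction on $\delta$: the last rule cannot be $\bot/p$, because no node of $W$ forces $\bot$. Nothing else changes.

(2) Delete from $S$ the rules with conclusion $\bot$. The base becomes consistent, and Lemma 10 still holds for sentences $B$ without $\bot$, which is all we used.

(3) The usual reductions are decidable and unambiguous. If $J$ is decidable, so is $J\cup J_0$, and the proof goes through unchanged.

For the unambiguous case, observe that the proof of Lemma 10 uses at most one reduction for each redex. The choice depends only on the redex and the model, once we always take the first suitable disjunct, conjunct, node or constant. Let $J_1\subseteq J_0$ consist of these reductions. Lemma 10 holds for all extensions of $J_1$, and Lemma 8 holds for $J\cup J_1$. The redexes of $J$ end with symbols in $\Sigma$ and those of $J_1$ do not. So $J\cup J_1$ is unambiguous whenever $J$ is. ∎

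By Proposition 2, the restriction on $\bot$ in item 2 is necessary.

Finally, we consider base extensions. Write $\Gamma\vDash_m A$ for the relation of Definition 6 with monotonic validity and with the added requirement $\mathsf{at}\notin\Sigma$. A logical argument may then pass atomic derivations around, but may not open or write them.

**Theorem 13.** $\Gamma\vDash_m A$ *iff* $\Gamma\vdash_M A$.

*Proof.* The proof of Theorem 6 does not use $\mathsf{at}$ and applies to monotonic validity.

For completeness we make two changes. First, a structure now has level $\top$ if it has a visible $\mathsf{at}$-inference that is not an application of a rule of $S$. Second, the atomic case of (G1) is allowed only when $v\Vdash B$.

Lemmas 7 and 8 survive. The justification $J$ writes no $\mathsf{at}$-inferences, and those written by (G1) apply rules of $S$. Applications of rules of $S$ involve only closed atoms, so substitution does not alter them.

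Lemma 10 holds for monotonic validity over every $S'\supseteq S$, by the same induction. The only new point is the atomic case of Claim 2, where $\Theta'$ is a derivation in $S'$. If $\ell(\Theta')\leq w\in W$, then $\Theta'$ is a derivation in $S$, so Lemma 9 applies.

The structure $\Pi_0$ contains no $\mathsf{at}$-inferences, and we conclude as in Theorem 11. ∎

**Remark 2.** The requirement $\mathsf{at}\notin\Sigma$ cannot be dropped here, because of the Split rule of [10]. That rule infers $C=(p\to q_1)\vee(p\to q_2)$ from $p\to q_1\vee q_2$, and it is not derivable. Take the reductions
$$s(\lambda u.\Theta;C)\rhd s'(\Theta[\mathsf{at}(p)/u];C),\qquad s'(\mathsf{in}_i\,\delta;C)\rhd\mathsf{in}_i\,\lambda u.\delta^* .$$
Here $\delta$ is a closed structure made of $\mathsf{at}$-inferences, and $\delta^*$ has the assumption $u$ in place of each leaf $\mathsf{at}(p)$. These reductions are schematic once $\mathsf{at}\in\Sigma$.

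Suppose that $\lambda u.\Theta$ is monotonically valid over a base. Then $\Theta[\mathsf{at}(p)/u]$ is valid over that base extended by the axiom $p$. So it reduces to some $\mathsf{in}_i\,\delta$ with $\delta$ a derivation in the extension, and $\lambda u.\delta^*$ is valid over the original base.

Theorem 11 shows that no schematic justification can achieve this when the base is fixed.

## 6 Conclusion

We have shown that Prawitz's conjecture holds for first-order minimal logic when logical justifications are schematic, and for intuitionistic logic when bases are explosive. Over consistent bases it holds without negation and fails with it. With base extensions it holds provided that atomic derivations are left untouched. If justifications are unrestricted, fixed bases give classical logic, while base extensions and substitution give the logic of constant domains on negation-free sentences.

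Some formulations are not covered by our proof. The justification $J_0$ computes levels by inspecting whole structures, so it is not a finite set of rewriting schemes, and its reduction relation is not confluent. We do not know whether completeness survives when the extensions in Clause 3 must satisfy either condition. We have also treated decidability and unambiguity only separately. It would be interesting, finally, to determine the substitution-closed logic of monotonic validity when schematic justifications may write atomic derivations.
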